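# Finite-action Yang–Mills fields on ALF ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite-action Yang–Mills connection on an ALF end has a limiting holonomy, quadratically decaying curvature, and a unique asymptotic model with covariantly constant electric and magnetic charges. The gauge group is any compact Lie group. We assume no self-duality, no symmetry, no genericity of the holonomy and no curvature condition on the metric. The result holds for circle fibrations over arbitrary three-dimensional cones. In particular, it extends the Jaffe–Taubes curvature decay and limiting configuration for SU(2) Yang–Mills–Higgs fields on ℝ³ to all compact groups and all asymptotically conical ends. On ALF ends the convergence has a power rate outside an explicit resonance. At a resonance it can be only logarithmic.

## 1. Introduction

### 1.1 The problem and earlier results

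A finite-action Yang–Mills field on ℝ⁴ extends over infinity [U]. On ℝ³×S¹, Taub–NUT space and other asymptotically locally flat (ALF) spaces, the expected picture is different [GNO, GPY]. The field should have a limiting holonomy around the circle, inverse-square curvature, and well-defined charges.

Does this follow from the Yang–Mills equation and finite action alone? For circle-invariant fields, this is the question of the asymptotics of finite-energy Yang–Mills–Higgs critical points in dimension three. The best previous results that I know are the following.

*First-order equations.*

- Jarvis [J] proved quadratic curvature decay for Bogomolny monopoles on ℝ³.
- Cherkis, Larraín-Hubach and Stern [CLS] proved quadratic decay and an abelian asymptotic form for anti-self-dual connections on multi-Taub–NUT spaces with generic asymptotic holonomy.
- Cherkis and Stern [CS] removed the genericity assumption for Bogomolny monopoles on ℝ³ and for anti-self-dual connections on ℝ³×S¹ and multi-Taub–NUT spaces.

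*Second-order equations.* These have finite-action solutions that do not solve the first-order equations [T].

- Jaffe and Taubes [JT, Theorems IV.10.3 and IV.10.5] treated SU(2) Yang–Mills–Higgs critical points on ℝ³.
- Fadel [F] treated SU(2) critical points of positive mass on asymptotically conical 3-manifolds. For those that are not monopoles, his proof of quadratic curvature decay and of the existence of a limit requires the link to have positive Gauss curvature.
- For general Yang–Mills connections on ALF spaces, the curvature is known to tend to zero [CLS, §3].

We answer the question for the full second-order equation.

### 1.2 Results

Let Σ be a closed connected oriented Riemannian surface. Let Y→Σ be a principal ℝ/2πℤ-bundle with generator T and connection form θ. Put

$$N=[1,\infty)\times\Sigma,\qquad M=[1,\infty)\times Y,\qquad g_0=dr^2+r^2g_\Sigma+\theta^2 .$$

We give N the cone metric. Norms, measures and derivatives on M refer to g₀ unless stated otherwise.

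Write $u=O_*(f(r))$ if $|\nabla^ju|\le C_jr^{-j}f(r)$ for all j≥0 and large r. Write $u=O(r^{-\infty})$ if $u=O_*(r^{-m})$ for every m. We consider any metric g on M with

$$g-g_0=O_*(r^{-\tau}),\qquad 0<\tau\le1. \tag{1}$$

The end is *ALF* when Σ is the round unit sphere. After scaling and passing to a finite cover, this includes ℝ³×S¹ and the multi-Taub–NUT, Atiyah–Hitchin, Riemannian Schwarzschild and Taub-bolt metrics. It does not include Kerr-type ends with irrational twist.

**Theorem 1.** *Let G be a compact Lie group. Let A be a smooth Yang–Mills connection on a principal G-bundle P over (M,g), with $\int_M|F_A|^2<\infty$.*

*(a) As r→∞, the conjugacy class of the holonomy around the circle fibres converges uniformly to the class of some h∈G.*

*(b) $F_A=O_*(r^{-2})$.*

*(c) There are a G-connection $\Gamma_\infty$ over Y with fibre holonomy conjugate to h, parallel sections κ and q of its adjoint bundle, and γ>0, such that $F_{\Gamma_\infty}=\frac12\kappa\,\mathrm{vol}_\Sigma$ and, in a suitable gauge,*

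$$A=\Gamma_\infty+\frac{q}{2r}\,\theta+O_*\big(r^{-1}(\log r)^{-\gamma}\big). \tag{2}$$

The holonomy h, the magnetic charge κ and the electric charge q commute with one another. If Σ is a sphere and G=U(n), the model is projectively flat on each of their joint eigenbundles and is a direct sum of U(1) connections.

Let 𝔷 be the Lie algebra of the centralizer Z of h. For the round unit sphere, write the joint eigenvalues of (ad κ, ad q) on 𝔷⊗ℂ as (ik, iν). Each k is an integer. Call the limit *resonant* if some such pair satisfies

$$|k|\ge2\quad\text{and}\quad \nu^2=2|k|.$$

**Theorem 2.** *The error in (2) is $O_*(r^{-1-\delta})$ for some δ>0 in each of the following cases.*

*(i) Σ is a sphere with any metric, and A is self-dual or anti-self-dual. In this case q=±κ.*

*(ii) Σ is the round unit sphere, and the limit is not resonant.*

**Theorem 3.** *There is a finite-action SU(2) Yang–Mills connection on an end of flat ℝ³×S¹ for which the error in (2) is not $o(r^{-1}(\log r)^{-1})$, for any choice of model and gauge.*

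**Corollary 4.** *Give N any metric equal to the cone metric up to $O_*(r^{-\tau})$, and let G be compact. Suppose (A,Φ) is smooth and*

$$d_A^*F_A+[\Phi,d_A\Phi]=0,\qquad d_A^*d_A\Phi=0,\qquad \int_N|F_A|^2+|d_A\Phi|^2<\infty .$$

*Then $F_A$ and $d_A\Phi$ are $O_*(r^{-2})$. There are a Yang–Mills connection $\Gamma_\Sigma$ over Σ, commuting parallel sections μ and q, and γ>0, such that in a suitable gauge*

$$(A,\Phi)=\Big(\Gamma_\Sigma,\ \mu+\frac q{2r}\Big)+O_*\big(r^{-1}(\log r)^{-\gamma}\big).$$

Compared with [CLS, CS], Theorem 1 removes both anti-self-duality and the hyperkähler hypothesis. Compared with [JT, F], Corollary 4 removes the restrictions on the group, the mass and the link. No novelty is claimed in the cases covered by those papers. Theorems 2(i) and 3 show that on ALF ends the second-order problem has behaviour that instantons do not have.

### 1.3 Method

The starting point is an idea of Biquard and Jardim [BJ] for instantons on T²×ℂ. They split the connection into a fibrewise parallel part and its complement. A Poincaré inequality on the fibres forces the complement to decay faster than any power. The parallel part then solves a dimensionally reduced equation up to negligible errors.

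Their splitting uses a partial Coulomb gauge, whose construction assumes a decay rate for the curvature. (Mochizuki [M] later removed that assumption for instantons on T²×ℂ.) We construct the splitting from the holonomy instead, in the spirit of the Polyakov gauge of physics and the holonomy decomposition in [CLS]. Our construction needs neither a decay rate nor genericity, so the dimensional reduction can come first (§3).

The reduction supplies a potential for the electric field $\iota_TF_A$. Combined with the stress-energy identity (compare [JT, P]), this gives a monotonicity formula with exactly the constant needed for quadratic decay (§4). Convergence then follows by Simon's method [S] (§5).

## 2. Preliminaries

Embed G in some U(n) and use the induced invariant inner product. Write F=F_A. Constants may depend on A and g. We restrict to larger r whenever necessary.

**Scaled charts.** Cover Σ by finitely many discs D over which θ=dz+ω. On the universal cover of $[R/2,2R]\times Y|_D$, put $r=R\hat r$ and $z=R\hat z$. Then

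$$R^{-2}g_0=d\hat r^2+\hat r^2g_\Sigma+(d\hat z+R^{-1}\omega)^2 .$$

These metrics are uniformly equivalent to the Euclidean metric and bounded in C^∞. By (1), $R^{-2}(g-g_0)$ is $O(R^{-\tau})$ in C^∞.

Since $T=R^{-1}\partial_{\hat z}$, we get $\mathcal L_T^mg=O_*(r^{-\tau-m})$ for m≥1. Each $\mathcal L_T^mg$ has mean zero along the circles, so it is bounded in terms of $\mathcal L_T^{m+1}g$. Hence

$$\mathcal L_Tg=O(r^{-\infty}). \tag{3}$$

Also $d\theta=O_*(r^{-2})$ and $|\nabla^gT|=O(r^{-1-\tau})$.

We use four standard results.

**(R) ε-regularity** [U]. On a four-dimensional ball, with the metric in a family as above, a Yang–Mills connection with $\int_{B_\rho}|F|^2\le\varepsilon_0$ satisfies
$$\sup_{B_{\rho/2}}|\nabla_A^jF|\le C_j\rho^{-2-j}\|F\|_{L^2(B_\rho)}.$$

**(I) Interpolation.** On regions of unit size and bounded geometry, suppose a section u and the curvature of the connection have bounded covariant derivatives of all orders. Then $\sup|\nabla^ju|\le C_{j,s}\|u\|_{L^2}^s$ for every j and every 0<s<1.

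**(C) Compactness.** On a closed manifold, a sequence of connections whose curvatures have uniformly bounded covariant derivatives of all orders has a subsequence that converges smoothly modulo gauge.

**(Ł) Łojasiewicz–Simon inequality** ([S, Theorem 3] in a gauge slice; see [FM]). On a principal bundle with compact structure group over Σ, consider pairs x=(Γ,ψ) of a connection and a section of the adjoint bundle. Put

$$\mathcal W(x)=\tfrac12\int_\Sigma|F_\Gamma|^2+|d_\Gamma\psi|^2 .$$

Every smooth critical point $x_*$ has a C^∞-neighbourhood on which $|\mathcal W(x)-\mathcal W(x_*)|^\sigma\le C\|\nabla\mathcal W(x)\|_{L^2}$, for some σ∈[½,1).

Since M has bounded geometry and F∈L², (R) shows that $|\nabla_A^jF|\to0$ at infinity for every j.

## 3. Dimensional reduction

### 3.1 The limiting holonomy

Let $U_s:P\to P$ be the flow of the A-horizontal lift of T. The gauge transformation $H=U_{2\pi}$ is the fibre holonomy. Since $\frac d{ds}U_s^*A=U_s^*(\iota_TF)$,

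$$H^{-1}d_AH=\int_0^{2\pi}U_s^*(\iota_TF)\,ds.$$

Thus $d_AH$ is bounded and lies in L². In exponential gauges on balls of fixed radius, A is bounded in C^∞. So H and the maps $U_s$, for 0≤s≤2π, have bounded derivatives of all orders.

*Proof of Theorem 1(a).* Evaluate a character of G on H. This gives a Lipschitz function u on N with du∈L².

Let $u_R$ be its mean on $\Omega_R=\{R\le r\le4R\}\subset N$. The Sobolev–Poincaré inequality in dimension three is scale invariant, so

$$\|u-u_R\|_{L^6(\Omega_R)}\le C\|du\|_{L^2(\Omega_R)}\longrightarrow0 .$$

Comparing on $\Omega_R\cap\Omega_{2R}$ gives $|u_R-u_{2R}|\le CR^{-1/2}$, so the sequence $u_{2^j}$ converges. The L⁶ bound and the Lipschitz bound give $\sup_{\Omega_R}|u-u_R|\to0$. Hence u converges uniformly to a constant. Since G is compact and characters separate conjugacy classes, (a) follows. ∎

### 3.2 An approximate symmetry

Let 𝒞 be the conjugacy class of h. Its normal space at h′ is identified with $\{\xi\in\mathfrak g:\mathrm{Ad}_{h'}\xi=\xi\}$. The tubular neighbourhood theorem therefore gives, for large r, a unique factorization

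$$H=\mathbf h\,\exp(-2\pi\varphi).$$

Here **h** is a gauge transformation with values in 𝒞, and φ is a small section of ad P commuting with **h**. Both are smooth equivariant functions of H. It follows that

$$\varphi\to0,\qquad \nabla_T\varphi=0,\qquad d_A\varphi\in L^2,$$

and that all covariant derivatives of φ and **h** are bounded.

Define $V_s=U_s\circ\exp(s\varphi)$. This is a one-parameter group of automorphisms of P. It covers the circle action, preserves φ, and satisfies $V_{2\pi}=\mathbf h$. Its generator on forms with values in ad P is

$$L=\iota_Td_A+d_A\iota_T-\operatorname{ad}\varphi .$$

The failure of A to be V-invariant is measured by

$$b:=\frac d{ds}\Big|_{s=0}V_s^*A=\iota_TF+d_A\varphi . \tag{4}$$

We have $\iota_Tb=0$ and b∈L², and all derivatives of b are bounded.

**Lemma 5.** *On each fibre, b is L²-orthogonal to ker L. For large r,*

$$\|b\|_{L^2(\text{fibre})}\le C\|d_Ab\|_{L^2(\text{fibre})}.$$

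*Proof.* On L² sections over a fibre, $V_s^*$ is a unitary group with $V_{2\pi}^*=\mathrm{Ad}(\mathbf h^{-1})$. So the eigenvalues λ of L lie in the fixed discrete set where $e^{2\pi\lambda}$ is an eigenvalue of $\mathrm{Ad}(h^{-1})$. The nonzero ones satisfy |λ|≥c>0, uniformly over the fibres.

For a positive integer m,

$$\int_0^{2\pi m}V_s^*b\,ds=V_{2\pi m}^*A-A=\mathbf h^{-m}d_A(\mathbf h^m).$$

The right side is bounded in m, because **h** is constant in suitable local trivializations. Dividing by 2πm and letting m→∞ shows that the projection of b to ker L vanishes.

Therefore $c\|b\|\le\|Lb\|\le\|d_Ab\|+\|[\varphi,b]\|$. The last term can be absorbed because φ→0. ∎

**Lemma 6.** $b=O(r^{-\infty})$.

*Proof.* The connection $V_s^*A$ is Yang–Mills for the pullback of g by the time-s flow of T. Differentiating at s=0 and using (3) gives

$$|d_A^{*}d_Ab|\le C|F||b|+e,$$

where the adjoint is taken with respect to g and e decays faster than any power of r.

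Let w(r) be a compactly supported Lipschitz function, supported where r is large. Pair $d_A^*d_Ab$ with w²b, integrate by parts, and apply Lemma 5:

$$\int w^2|b|^2\le C\int w^2|d_Ab|^2\le C\int\big(|dw|^2+w^2|F|\big)|b|^2+C\int w^2e|b| .$$

Since |F|→0, this yields

$$\int w^2|b|^2\le C_0\int|dw|^2|b|^2+C_0\int w^2e^2 .$$

As b and e lie in L², the inequality extends to bounded Lipschitz w supported where r is large.

Fix m. Take $w=\eta(r)\min(r,\Lambda)^m$, where the cutoff η vanishes for r≤R₁ and equals 1 for r≥R₁+1, and R₁ is large with $R_1^2\ge4C_0m^2$. Then

$$|dw|^2\le2m^2r^{-2}w^2+2|\eta'|^2r^{2m}.$$

The first term is absorbed on the left. Letting Λ→∞ gives $r^mb\in L^2$. This holds for every m, so (I) proves the lemma. ∎

Call a connection *basic* if it is V-invariant and the orbits of V are horizontal for it.

**Proposition 7.** *We have*

$$A=B+\varphi\,\theta+a, \tag{5}$$

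*where B is basic, $\iota_Ta=0$ and $a=O(r^{-\infty})$.*

*Proof.* Decompose $b=\sum b_\zeta$ according to the eigenvalues ζ of $\mathrm{Ad}(\mathbf h^{-1})$, and put

$$a=\frac1{2\pi}\int_0^{2\pi}s\,V_s^*b_1\,ds+\sum_{\zeta\ne1}\frac1{\zeta-1}\int_0^{2\pi}V_s^*b_\zeta\,ds .$$

Lemma 5 gives $\int_0^{2\pi}V_s^*b_1\,ds=0$. Using this and integrating by parts in s, we obtain La=b. Clearly $\iota_Ta=0$, and Lemma 6 gives $a=O(r^{-\infty})$.

By (4), A−a is V-invariant. Its connection form takes the value φ on the generator of V. Hence B=A−a−φθ is basic. ∎

## 4. Quadratic decay

Write $E=\iota_TF$ and $E_r=E(\partial_r)$. Put

$$\mathcal E(R)=\int_{r\ge R}|F|^2,\qquad \mathcal E_T(R)=\int_{r\ge R}|E|^2,$$

so that $-\mathcal E'(R)=\int_{r=R}|F|^2$. All error terms in this section will be bounded by a multiple of

$$\mathrm{Err}(R)=R^{-\tau}\big(\mathcal E-R\mathcal E'\big)+R^{-2}.$$

Since the action is finite, there are radii $R_i\to\infty$ with $R_i\int_{r=R_i}|F|^2\to0$.

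**Lemma 8.** $\displaystyle (R\mathcal E)'=2\mathcal E_T-2R\int_{r=R}|\iota_{\partial_r}F|^2+O(\mathrm{Err}).$

*Proof.* The stress-energy tensor

$$S(u,v)=\langle\iota_uF,\iota_vF\rangle_g-\tfrac12|F|_g^2\,g(u,v)$$

is trace-free in dimension four. It is divergence-free because A is Yang–Mills.

For $X=r\partial_r$ we have $\frac12\mathcal L_Xg=g-\theta^2+O(r^{-\tau})$. Hence

$$\operatorname{div}_gS(X,\cdot)=\tfrac12|F|^2-|E|^2+O(r^{-\tau}|F|^2).$$

Integrate over $R\le r\le R_i$ and let i→∞. This gives

$$\tfrac12\mathcal E-\mathcal E_T=R\int_{r=R}\Big(\tfrac12|F|^2-|\iota_{\partial_r}F|^2\Big)+O(\mathrm{Err}),$$

which is the claim. ∎

**Lemma 9.** $\displaystyle \mathcal E_T\le R\int_{r=R}|E_r|^2+O(\mathrm{Err}).$

*Proof.* Let $p(R)=\int_{r\ge R}|d_A\varphi|^2$. By (4) and Lemma 6, $p-\mathcal E_T$ decays faster than any power of R.

Since φ→0, along each ray we have

$$|\varphi(R)|^2\le\Big(\int_R^\infty|\nabla_r\varphi|\,dr\Big)^2\le\frac1R\int_R^\infty|\nabla_r\varphi|^2r^2\,dr .$$

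Integrating over Y gives

$$\int_{r=R}|\varphi|^2\le R\,p(R). \tag{6}$$

The Yang–Mills equation gives $|d_A^*E|\le C|\nabla^gT||F|\le Cr^{-1-\tau}|F|$. Together with $d_A\varphi=b-E$, this yields

$$\operatorname{div}_g\langle\varphi,E\rangle=-|E|^2+O\big(r^{-\tau}|F|^2+|b||F|+r^{-1-\tau}|\varphi||F|\big).$$

Integrate over $R\le r\le R_i$. By (6), the boundary term at $R_i$ tends to zero. Also by (6),

$$\int_{r\ge R}r^{-1-\tau}|\varphi||F|\le\Big(\int_R^\infty r^{-1-2\tau}p(r)\,dr\Big)^{1/2}\mathcal E^{1/2}\le CR^{-\tau}(p\,\mathcal E)^{1/2}.$$

Replacing g by g₀ in the boundary term at R costs at most

$$CR^{-\tau}\int_{r=R}|\varphi||F|\le CR^{-\tau}(p-R\mathcal E').$$

Both quantities are O(Err). Using (6) once more,

$$\mathcal E_T\le\int_{r=R}|\varphi||E_r|+O(\mathrm{Err})\le\frac p2+\frac R2\int_{r=R}|E_r|^2+O(\mathrm{Err}).$$

Since $p=\mathcal E_T+O(\mathrm{Err})$, the lemma follows. ∎

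*Proof of Theorem 1(b).* Put $y=R\mathcal E$. Since $|E_r|\le|\iota_{\partial_r}F|$, Lemmas 8 and 9 give $y'\le C\,\mathrm{Err}$. Now $\mathcal E-R\mathcal E'=2y/R-y'$, so

$$(1+CR^{-\tau})\,y'\le2CR^{-1-\tau}y+CR^{-2}.$$

By Gronwall's inequality y is bounded. That is,

$$\int_{r\ge R}|F|^2\le C/R .$$

Take a point with r=R and lift A to a scaled chart around it. A ball of small radius ρ for the metric $R^{-2}g$ covers each point of M at most C(ρR+1) times. The action is scale invariant, so the action on this ball is at most

$$C(\rho R+1)\,\mathcal E(R/2)\le C(\rho+R^{-1}).$$

For a fixed small ρ and all large R, this is less than ε₀. Applying (R) and scaling back gives $|\nabla_A^jF|\le C_jR^{-2-j}$. ∎

## 5. Convergence to a model

### 5.1 The reduced equation

By (4) and Theorem 1(b), $d_A\varphi=O_*(r^{-2})$. Since φ→0, we get $\varphi=O_*(r^{-1})$. By (5), the notation $O_*$ therefore has the same meaning for A and for B.

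Basic connections can be viewed as ordinary connections over N, as follows. The set $Q=\{p\in P:V_{2\pi}p=ph\}$ is a V-invariant principal Z-bundle over M. A basic connection is preserved by **h**, so it reduces to Q. The compact Lie group

$$\hat Z=(Z\times\mathbb R)/\langle(h^{-1},2\pi)\rangle$$

acts on Q by $p\cdot(z,s)=V_s(p)z$. This makes Q→N a principal Ẑ-bundle, with Lie algebra 𝔷⊕ℝ.

Let $\mathfrak z_Q$ be the 𝔷-summand of its adjoint bundle. Forms on N with values in $\mathfrak z_Q$ are the same as V-invariant forms with values in ad P that are annihilated by $\iota_T$. In particular, φ is a section of $\mathfrak z_Q$.

Fix a connection θ₀ on Y with harmonic curvature. Then (B,θ₀) is a Ẑ-connection. The component θ₀ adds a constant to 𝒲 and nothing to its gradient, so we omit it from the notation. Thus (C) and (Ł) apply to basic connections.

By (5),

$$F=F_B+d_B\varphi\wedge\theta+\varphi\,d\theta+O(r^{-\infty}). \tag{7}$$

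Replacing g by g₀ in the Yang–Mills equation produces an error $O_*(r^{-3-\tau})$. The terms in that equation containing dθ are $O_*(r^{-4})$. Its horizontal and vertical components therefore give, on the cone N,

$$d_B^*F_B+[\varphi,d_B\varphi]=O_*(r^{-3-\tau}),\qquad d_B^*d_B\varphi=O_*(r^{-3-\tau}). \tag{8}$$

Identify the bundles over the slices {r}×Y by B-parallel transport along rays. This identification commutes with V. Put t=log r, and write

$$\Gamma(t)=B|_{\{r\}\times Y},\qquad \psi(t)=r\varphi,\qquad x(t)=(\Gamma(t),\psi(t)).$$

From now on, primes denote t-derivatives and ‖·‖ is the L²(Σ) norm. We have $r^2\partial_r^2\Gamma=\Gamma''-\Gamma'$ and $r^3(\partial_r^2+\frac2r\partial_r)\varphi=\psi''-\psi'$. Also

$$\nabla\mathcal W(\Gamma,\psi)=\big(d_\Gamma^*F_\Gamma+[\psi,d_\Gamma\psi],\ d_\Gamma^*d_\Gamma\psi\big).$$

So (8) implies

$$x''-x'=\nabla\mathcal W(x)+\varrho, \tag{9}$$

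where ϱ and all its covariant derivatives on the cylinder are $O(e^{-\tau t})$. By (7) and Theorem 1(b), the fields $F_\Gamma$, ψ and x′ are bounded together with all their covariant derivatives.

### 5.2 Proof of Theorem 1(c)

**Step 1: a gradient inequality along the path.** By (9),

$$\big(\mathcal W(x)-\tfrac12\|x'\|^2\big)'=-\|x'\|^2+O(e^{-\tau t}).$$

The expression in parentheses is bounded, so $\int^\infty\|x'\|^2dt<\infty$. By (I), x′ tends to zero with all its derivatives. Hence $\nabla\mathcal W(x(t))\to0$, the energy $\mathcal W(x(t))$ has a limit $\mathcal W_\infty$, and

$$\int_t^\infty\|x'\|^2\le|\mathcal W(x(t))-\mathcal W_\infty|+Ce^{-\tau t}. \tag{10}$$

By (C), every sequence $x(t_i)$ with $t_i\to\infty$ has a subsequence converging modulo gauge to a critical point of energy $\mathcal W_\infty$.

It follows that $|\mathcal W(x(t))-\mathcal W_\infty|^\sigma\le C\|\nabla\mathcal W(x(t))\|$ for all large t, with one exponent σ∈[½,1) and one constant C. Otherwise this would fail with σ=1−1/i and C=i at times $t_i\to\infty$, contradicting (Ł) at a subsequential limit. By (9),

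$$|\mathcal W(x(t))-\mathcal W_\infty|^\sigma\le C\big(\|x'\|+\|x''\|+e^{-\tau t}\big). \tag{11}$$

**Step 2: decay of the tail.** For large integers n put

$$\epsilon_n=\Big(\int_n^{n+1}\|x'\|^2\Big)^{1/2}+e^{-\tau n/2},\qquad D_n=\sum_{k\ge n}\epsilon_k^2 .$$

The second variation of 𝒲 at x in the direction ξ=(α,χ) is

$$\langle\mathrm{Hess}_x\,\xi,\xi\rangle=\|d_\Gamma\alpha\|^2+\|d_\Gamma\chi+[\alpha,\psi]\|^2+\langle F_\Gamma,[\alpha\wedge\alpha]\rangle+2\langle d_\Gamma\psi,[\alpha,\chi]\rangle. \tag{12}$$

Along our path this is at least −C‖ξ‖².

Differentiating (9) gives $x'''-x''=\mathrm{Hess}_x\,x'+\varrho'$. Pair this with η²x′, where η is a translate of a fixed bump function supported in (n,n+1). Integration by parts gives $\int\eta^2\|x''\|^2\le C\epsilon_n^2$. So at some t∈[n,n+1] we have $\|x'\|+\|x''\|\le C\epsilon_n$.

Apply (10) and (11) at this t. Since 1/σ≤2 and $\epsilon_n\to0$,

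$$D_n=\epsilon_n^2+D_{n+1}\le C\epsilon_n^{1/\sigma}. \tag{13}$$

Thus $D_n-D_{n+1}\ge cD_n^{2\sigma}$. If σ>½, this gives $D_n=O(n^{-1/(2\sigma-1)})$. If σ=½, then $D_n$ decays exponentially.

**Step 3: convergence.** Choose 0<β<1−σ and put s=2−(1−β)/σ, so that 0<s<1. By concavity and (13),

$$D_n^\beta-D_{n+1}^\beta\ge\beta D_n^{\beta-1}\epsilon_n^2\ge c\,\epsilon_n^s .$$

Summing and using (I), we obtain for every j

$$\sum_{k\ge n}\ \sup_{[k,k+1]\times\Sigma}|\nabla^jx'|\le C_j\sum_{k\ge n}\epsilon_k^s\le C_jD_n^\beta . \tag{14}$$

The derivatives in (14) are taken with Γ(t). They can be replaced by derivatives with a fixed connection, by induction on j. Indeed, the difference at order j involves only j−1 derivatives of Γ(t), and these are bounded by integrating the estimate at lower order.

Consequently x(t) converges in C^∞ to a pair $x_\infty=(\Gamma_\infty,q/2)$. Every derivative of $x-x_\infty$ is $O(t^{-\gamma})$, for some γ>0 independent of the order.

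The limit is a critical point of 𝒲. The equation $d_{\Gamma_\infty}^*d_{\Gamma_\infty}q=0$ makes q parallel. The other equation then says that $\kappa=2*F_{\Gamma_\infty}$ is parallel. Since $\Gamma_\infty$ is basic, its fibre holonomy is **h**. Finally,

$$A-\Gamma_\infty-\frac q{2r}\theta=(\Gamma-\Gamma_\infty)+\frac{\psi-q/2}{r}\,\theta+a .$$

A unit 1-form on Σ has g₀-norm 1/r, so this is (2). ∎

## 6. Power rates: proof of Theorem 2

By Steps 2 and 3 above, it suffices to prove (11) with σ=½. Write $d=d_{\Gamma_\infty}$ and $\Psi=\frac12\operatorname{ad}q$.

The infinitesimal gauge action at $x_\infty$ is $\mathbf d\zeta=(d\zeta,\Psi\zeta)$. We know that $x(t)\to x_\infty$ smoothly. By the slice theorem, x(t) is gauge equivalent to $x_\infty+\xi$, where ξ=(α,χ) tends to zero in C² and

$$\mathbf d^*\xi=d^*\alpha-\Psi\chi=0. \tag{15}$$

**Case (i).** Reverse the orientation of Σ if necessary. By (7), the duality equation gives $F_B=*_Nd_B\varphi+O_*(r^{-2-\tau})$. On the cylinder this reads

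$$x'=\mathcal V(x)+O(e^{-\tau t}),\qquad \mathcal V(\Gamma,\psi)=(-*d_\Gamma\psi,\ *F_\Gamma+\psi).$$

Thus $\mathcal V(x_\infty)=0$, so q=−κ.

Suppose that (α,χ) satisfies (15) and lies in the kernel of the linearization of 𝒱 at $x_\infty$. Then dχ=Ψα and χ=−∗dα. Hence $d^*d\chi=\Psi^2\chi$. Since Ψ is skew, this forces dχ=0 and Ψχ=0. Then $\|\chi\|^2=-\langle*d\alpha,\chi\rangle=0$.

So α is a harmonic 1-form with values in ker Ψ = ker ad κ. This bundle is flat, and therefore trivial on the sphere. Hence α=0.

The linearization of 𝒱, together with (15), is thus injective and has injective symbol. It follows that $\|\xi\|_{H^1}\le C\|\mathcal V(x_\infty+\xi)\|$ for small ξ in the slice. As $x_\infty$ is critical for 𝒲,

$$|\mathcal W(x(t))-\mathcal W_\infty|\le C\|\xi\|_{H^1}^2\le C(\|x'\|+e^{-\tau t})^2 .$$

This is (11) with σ=½.

**Case (ii).** By (12) and the Weitzenböck formula on the unit sphere, the operator $\mathcal J=\mathrm{Hess}_{x_\infty}+\mathbf d\mathbf d^*$ is

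$$\mathcal J(\alpha,\chi)=\big(\nabla^*\nabla\alpha+\alpha+*[\kappa,\alpha]-\Psi^2\alpha,\ \ \nabla^*\nabla\chi-\Psi^2\chi\big).$$

The bundle $\mathfrak z_Q\otimes\mathbb C$ splits into parallel line bundles on which ad κ=ik and ad q=iν. Such a line bundle has degree −k. Its (1,0)- and (0,1)-forms are sections of line bundles of degree −(k±2), and ∗[κ,·] acts on them as ±k.

On a constant-curvature line bundle of degree m, the eigenvalues of ∇\*∇ are l(l+1)−m²/4, with $l\in|m|/2+\mathbb Z_{\ge0}$ [WY]. So the eigenvalues of 𝒥 on 1-forms are

$$l(l+1)-\frac{k^2}4+\frac{\nu^2}4,\qquad l\in\Big|\frac k2\pm1\Big|+\mathbb Z_{\ge0}.$$

These are positive except possibly when |k|≥2 and l=|k|/2−1, which is the unstable mode of Brandt and Neri [BN]. That eigenvalue equals (ν²−2|k|)/4, and it is nonzero by hypothesis. Therefore

$$\ker\mathcal J=\{(0,\chi):d\chi=0,\ \Psi\chi=0\}.$$

This space lies in the slice (15). Every point of $x_\infty+\ker\mathcal J$ is a critical point of energy $\mathcal W_\infty$.

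Write $x_\infty+\xi=x_*+\xi^\perp$, with $x_*\in x_\infty+\ker\mathcal J$ and $\xi^\perp\perp\ker\mathcal J$. Expanding at $x_*$ and using the elliptic estimate for 𝒥 gives

$$\|\nabla\mathcal W(x(t))\|\ge\|\mathcal J\xi^\perp\|-o(1)\|\xi^\perp\|_{H^2}\ge c\|\xi^\perp\|_{H^2},$$

$$|\mathcal W(x(t))-\mathcal W_\infty|\le C\|\xi^\perp\|_{H^2}^2 .$$

Together with (9), these give (11) with σ=½. ∎

## 7. Yang–Mills–Higgs fields: proof of Corollary 4

The connection A+Φ dz on the Riemannian product N×ℝ/2πℤ is Yang–Mills and has finite action. Theorem 1(b) gives the decay of $F_A$ and $d_A\Phi$. In particular, Φ is bounded.

Multiply the metric of N by λ² and replace (r,Φ) by (λr,Φ/λ). This preserves the hypotheses and the form of the conclusion. So we may assume that Φ has operator norm less than ¼.

The holonomy is H=exp(−2πΦ), and Φ=−(2π)⁻¹log H for the principal logarithm. Thus φ is independent of z and commutes with Φ. Put μ=Φ−φ. For large r we have μ=−(2π)⁻¹log **h**, so μ is B-parallel.

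The automorphism $V_s$ is translation in z composed with exp(−sμ). It follows that B is translation invariant, with dz-component μ. The radial gauge of §5 is therefore independent of z, and μ is independent of r in that gauge.

Hence $\Gamma_\infty=\Gamma_\Sigma+\mu\,dz$, where $\Gamma_\Sigma$ is a Yang–Mills connection over Σ and μ, q are commuting parallel sections. The horizontal and vertical components of (2) give the stated expansion. ∎

## 8. Logarithmic convergence: proof of Theorem 3

We use the spherically symmetric SU(2) ansatz [PS]. Let $e_1,e_2,e_3$ be a basis of 𝔰𝔲(2) with $[e_a,e_b]=\epsilon_{abc}e_c$. In coordinates $y^i$ on ℝ³, put

$$A=(1-K)\,\epsilon_{aij}\frac{y^j\,dy^i}{r^2}\,e_a,\qquad \Phi=(1+u)\frac{y^a}{r^2}\,e_a,$$

where K and u are functions of t=log r. The Yang–Mills equation for A+Φ dz is

$$K''-K'=K(K^2+2u+u^2),\qquad u''-u'=2K^2(1+u).$$

As a first-order system, this has an equilibrium at the origin with eigenvalues 0,0,1,1. Take a local centre manifold of class C⁵, parametrized by (K,u). Write K=ρ cos ϑ and u=ρ sin ϑ. The flow on the centre manifold is

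$$K'=-2Ku+O(\rho^3),\qquad u'=-2K^2+O(\rho^3).$$

In polar form,

$$\rho'=-4\rho^2\cos^2\vartheta\sin\vartheta+O(\rho^3),\qquad \vartheta'=-2\rho\cos\vartheta\cos2\vartheta+O(\rho^2).$$

After division by ρ, this vector field extends as a C² field across ρ=0. It has a hyperbolic zero at (ρ,ϑ)=(0,π/4), with eigenvalues −√2 and 2√2. The unstable direction is tangent to {ρ=0}.

The stable manifold therefore contains a trajectory with ρ>0, ρ→0 and ϑ→π/4. In the original time, $\rho'=-(\sqrt2+o(1))\rho^2$. So the trajectory exists for all large t and satisfies

$$K\sim u\sim\frac1{2t}.$$

The functions K, u, K′ and u′ are bounded. Hence the curvature is O(r⁻²), and the action on the end is finite.

The fibre holonomy exp(−2πΦ) has eigenvalues

$$\exp\Big(\pm\frac{\pi i}r\Big(1+\frac{1+o(1)}{2\log r}\Big)\Big).$$

If (2) held with error $o(r^{-1}(\log r)^{-1})$, then h would be the identity. These eigenvalues would then equal $\exp(\pm ic/r)+o(r^{-1}(\log r)^{-1})$ for a constant c, which is a contradiction. ∎

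The limit of this solution has |k|=|ν|=2, the first resonance.
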